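\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{question}{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}

\title{A direct definition of grounds from the\\ choiceless L\"owenheim-Skolem property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Usuba's theorem that, in $\ZF$, a proper class of
L\"owenheim-Skolem cardinals makes the grounds uniformly definable.
We recover a ground from one of its rank initial segments by an explicit formula:
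a set lies in the ground exactly when the collapsing maps of cofinally many
sufficiently closed elementary submodels send it into that segment.
\end{abstract}

\section{Introduction}

Set-theoretic geology studies the inner models from which the universe can be
obtained by forcing. To do this within first-order set theory, one needs a single
formula which defines all of these models.
\textbf{We work in $\ZF$, and the Axiom of Choice ($\AC$) is assumed neither in $V$
nor in its inner models.}
A \emph{ground} is a transitive model $W$ of $\ZF$ such that $V=W[G]$ for some
$(W,\bbP)$-generic filter $G$ on a poset $\bbP\in W$. This includes the case $W=V$.

For models of $\ZFC$, the definability of a ground is due to Laver \cite{Laver} and,
independently, Woodin. The uniform version is due to Reitz \cite{Reitz} and
Fuchs-Hamkins-Reitz \cite{FHR}. Gitman-Johnstone \cite{GJ} replaced $\AC$ by
$\mathsf{DC}_\delta$ for posets admitting a gap at $\delta$.
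Usuba \cite{U} treated arbitrary posets by means of the following notion.

\begin{definition}[Usuba \cite{U}]\label{LS}
Let $\kappa$ be an uncountable cardinal. We call $\kappa$
\emph{L\"owenheim-Skolem} (\emph{LS}) if, whenever $\gamma<\kappa\le\alpha$ and
$a\in V_\alpha$, one can find $\beta>\alpha$ and $X\prec V_\beta$ with these properties:
\begin{enumerate}
\item $V_\gamma\cup\{a\}\subseteq X$.
\item Every function from $V_\gamma$ into $X\cap V_\alpha$ is an element of $X$.
\item $X$ has its transitive collapse in $V_\kappa$.
\end{enumerate}
\end{definition}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{U}.

\begin{theorem}[Usuba \cite{U}]\label{main}
Assume that the LS cardinals form a proper class. Then for some first-order formula
$\varphi(x,y)$, the classes $W_r=\{x\mid\varphi(x,r)\}$ satisfy:
\begin{enumerate}
\item Each $W_r$ is a ground and has $r$ as an element.
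\item Each ground equals $W_r$ for some set $r$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{U}, which is sketched again in
\cite{U2}. It follows the $\ZFC$ proof. It introduces a norm as a substitute for
cardinality, and verifies norm versions of Hamkins' covering and approximation
properties \cite{Hamkins} for grounds. It then shows, by induction on rank, that two
models of an auxiliary theory $\mathsf Z^*$ with these properties coincide once they
have the same height and share a long enough initial segment. Finally, the ground is
defined as the union of a coherent family of such unique models.

We dispense with the norm, the two properties, the auxiliary theory and the uniqueness
theorem. Instead we define the ground outright. Write $\pi_X$ for the collapsing map
of $X$. We show that for each ground $W$ there are ordinals $\gamma<\kappa$ with
\[
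x\in W\iff \pi_X(x)\in W\cap V_\kappa\ \text{ for cofinally many $\gamma$-hulls $X$},
\]
where a $\gamma$-hull is a submodel as in items (1) and (2) of Definition \ref{LS}.
The proof consists of one observation about forcing (Lemma \ref{test}), applied twice.
The first application shows that suitable hulls meet $W$ in an element of $W$. The
second shows that their collapsing maps preserve both membership and non-membership
in $W$.

Several ingredients come from earlier work. Lemma \ref{test} isolates a step in the
usual proof that small forcing has the approximation property
(see \cite{Hamkins}, and Section 4 of \cite{U}), and the function $F_0$ in
Lemma \ref{trace} is the usual device for proving covering. The idea that closed
submodels meet the ground in an element of the ground is Usuba's. So is the use of
collapses to move small sets below $\kappa$, which has its origin in Hamkins'
uniqueness argument in \cite{Laver}. Representing $x$ by the map
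$X\mapsto\pi_X(x)$ is familiar from Kueker's approximations \cite{Kueker} and from
the stationary tower \cite{Larson}. The last step, discarding bad parameters, is
taken from \cite{FHR}. Our contribution is the explicit definition and its direct
verification. No result of \cite{U} is assumed.

\section{Preliminaries}

Let $V=W[G]$, where $W$ is a ground. Then $W$ contains all ordinals, and
$W\cap V_\eta\in W$ for every $\eta$. In particular, every set $A\subseteq W$ is
included in a nonempty transitive set $D\in W$.
We use the forcing theorem, which holds in $\ZF$ (see \cite{G}): for each formula the
forcing relation is definable in $W$, and a statement about interpreted names is true
in $V$ if and only if some $p\in G$ forces it. We write $\sigma_G$ for the
interpretation of a name $\sigma$, and $\check a$ for the canonical name of $a\in W$.

The only other result we quote is the standard criterion for inner models.

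\begin{theorem}[Theorem 13.9 in Jech \cite{Jech}]\label{inner}
A transitive class $M$ containing the ordinals satisfies $\ZF$ exactly when it is
closed under the finitely many G\"odel operations and every set $A\subseteq M$ is
included in an element of $M$.
\end{theorem}

Let $X\prec V_\beta$. Since $V_\beta$ is transitive, a $\Sigma_0$-formula with
parameters in $X$ which has a solution in $V_\beta$ has one in $X$. This is all the
elementarity we need, so nothing is required of $\beta$. In particular:
\begin{itemize}
\item $\emptyset\in X$, and if $\seq{a,b}\in X$ then $a,b\in X$.
\item If $g\in X$ is a function and $u\in X\cap\dom(g)$, then $g(u)\in X$.
\item If $A,A'\in X$ and $A\cap X\subseteq A'$, then $A\subseteq A'$.
\end{itemize}
By the last item $X$ is extensional, so its collapsing map
\[
\pi_X(y)=\{\pi_X(z)\mid z\in y\cap X\}\qquad(y\in X)
\]
is injective.

\section{L\"owenheim-Skolem cardinals and hulls}

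We now name the submodels which LS cardinals provide.

\begin{definition}
A set $X$ is a \emph{$\gamma$-hull of $a$} if there are ordinals $\alpha<\beta$ such that
$X\prec V_\beta$, $V_\gamma\subseteq X$, $a\in X\cap V_\alpha$, and every function from
$V_\gamma$ into $X\cap V_\alpha$ is an element of $X$.
\end{definition}

\begin{note}\label{hulls}
The following are immediate from the definitions.
\begin{enumerate}
\item A $\gamma$-hull of $\seq{a,b}$ is a $\gamma$-hull of $a$ and of $b$.
The same holds for triples.
\item If $\kappa$ is LS and $\gamma<\kappa$, then every set has a $\gamma$-hull whose
transitive collapse is in $V_\kappa$.
\end{enumerate}
\end{note}

Here is the class which will define the grounds.

\begin{definition}\label{Ur}
If $r=\seq{\gamma,K}$ for an ordinal $\gamma$ and a set $K$, let
\[
U_r=\{x\mid \text{every set $b$ has a $\gamma$-hull $X$ with $x\in X$ and $\pi_X(x)\in K$}\}.
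\]
For all other $r$, let $U_r=\emptyset$.
\end{definition}

Satisfaction in set structures is definable, so ``$x\in U_r$'' is a first-order formula
in $x$ and $r$.

\section{Uniform definability of grounds}

In this section we assume that there is a proper class of LS cardinals.
Fix a ground $W$, a poset $\bbP\in W$, and a $(W,\bbP)$-generic $G$ with $V=W[G]$.
Choose, in this order:
\begin{itemize}
\item an LS cardinal $\delta$ with $\bbP\in V_\delta$;
\item a set $I\in W$ of $\bbP$-names with $V_\delta\subseteq\{\sigma_G\mid\sigma\in I\}$,
for instance the domain of a name for $V_\delta$;
\item an ordinal $\gamma$ with $\bbP\cup I\cup(\bbP\times I)\subseteq V_\gamma$;
\item an LS cardinal $\kappa>\gamma$.
\end{itemize}

We begin with a test for membership in $W$.

\begin{lemma}\label{test}
For every set $A\subseteq W$ there is a set $c_A$ with the following property.
Suppose $Z\prec V_\beta$ and $\bbP\cup\{c_A\}\subseteq Z$.
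If $A\cap Z\subseteq B\subseteq A$ for some $B\in W$, then $A\in W$.
\end{lemma}

\begin{proof}
Take a name $\dot A\in W$ for $A$, and $D\in W$ with $A\subseteq D$.
In $W$, define a function $e$ on $\bbP$ by
\[
e(p)=\{d\in D\mid p\Vdash\check d\in\dot A\},
\]
and put $c_A=\seq{A,e}$.

Let $Z$ and $B$ be as in the statement. Some $p\in G$ forces $\check B\subseteq\dot A$,
and for this $p$ we have
\[
A\cap Z\subseteq B\subseteq e(p)\subseteq A.
\]
Both $A$ and $e(p)$ are in $Z$, so $A\subseteq e(p)$ by elementarity.
Hence $A=e(p)\in W$.
\end{proof}

Next we apply the test to the trace of a hull on $W$.

\begin{lemma}\label{trace}
For every nonempty transitive $D\in W$ there is a set $a_D$ such that $X\cap D\in W$
for every $\gamma$-hull $X$ of $a_D$.
\end{lemma}

\begin{proof}
Let $\calF$ be the set of partial functions from $\bbP\times I$ to $D$ which lie in $W$,
and put $a_D=\seq{D,\calF}$. Let $X$ be a $\gamma$-hull of $a_D$, with witnesses
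$\alpha<\beta$, and let $A=X\cap D$. Note that $\emptyset\in A\subseteq X\cap V_\alpha$.

Since $\delta$ is LS and $\bbP\in V_\delta$, there is an elementary submodel $Z$ of some
$V_{\beta'}$ such that $\bbP\cup\{c_A\}\subseteq Z$ and $\ran(\pi_Z)\subseteq V_\delta$.
By Lemma \ref{test}, it suffices to find $B\in W$ with $A\cap Z\subseteq B\subseteq A$.

Define $f:V_\gamma\to A\cap Z$ as follows. If $\sigma\in I$ and $\sigma_G=\pi_Z(z)$ for
some $z\in A\cap Z$, which is then unique, let $f(\sigma)=z$.
Otherwise let $f(\sigma)=\emptyset$. By the choice of $I$, we have
$\ran(f)=f[I]=A\cap Z$. By the closure of $X$, we have $f\in X$.

Take a name $\dot f\in W$ for $f$. In $W$, for $p\in\bbP$, $\sigma\in I$ and $d\in D$, set
\[
F_0(p,\sigma)=d\iff
p\Vdash\text{``$\dot f$ is a function and $\dot f(\check\sigma)=\check d$\,''}.
\]
A condition cannot force two different values, so $F_0\in\calF$. Every true value is
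forced by some condition, so $\ran(f)=f[I]\subseteq\ran(F_0)$.
Since $f,\calF\in X$, elementarity gives $F\in\calF\cap X$ with $\ran(f)\subseteq\ran(F)$.
Now $\dom(F)\subseteq V_\gamma\subseteq X$, and therefore $\ran(F)\subseteq X\cap D=A$.
Thus $B=\ran(F)\in W$ is as required.
\end{proof}

A second application of the test shows that collapsing maps detect $W$.

\begin{lemma}\label{collapse}
For every set $x\subseteq W$ there is a set $b_x$ such that every $\gamma$-hull $X$ of $b_x$
contains $x$ and satisfies
\[
x\in W\iff\pi_X(x)\in W.
\]
\end{lemma}

\begin{proof}
Take a nonempty transitive $D\in W$ with $x\subseteq D$, and put $b_x=\seq{x,a_D,c_x}$.
Let $X$ be a $\gamma$-hull of $b_x$. Then $Y=X\cap D\in W$ by Lemma \ref{trace}.
We check that
\[
x\in W\iff x\cap X\in W\iff\pi_X(x)\in W.
\]

If $x\in W$, then $x\cap X=x\cap Y\in W$. The converse is Lemma \ref{test} with $A=x$,
$Z=X$ and $B=x\cap X$.

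For the second equivalence, let $h=\pi_X{\restriction}Y$. As $D$ is transitive,
$h(y)=\{h(z)\mid z\in y\cap Y\}$ for all $y\in Y$. This recursion is absolute to $W$,
so $h\in W$. Since $h$ is injective and maps $x\cap X$ onto $\pi_X(x)$, either of these
two sets is in $W$ if the other is.
\end{proof}

\begin{proposition}\label{explicit}
Let $K=W\cap V_\kappa$ and $r=\seq{\gamma,K}$. Then $r\in W$ and $W=U_r$.
\end{proposition}

\begin{proof}
Clearly $r\in W$. Let $x\in W$, and let $b$ be any set. Take a $\gamma$-hull $X$ of
$\seq{b,b_x}$ whose transitive collapse is in $V_\kappa$. It is a $\gamma$-hull of $b$, and
by Lemma \ref{collapse} we have $x\in X$ and $\pi_X(x)\in W\cap V_\kappa=K$.
Hence $W\subseteq U_r$.

Next, $U_r$ is transitive. Indeed, let $z\in x\in U_r$, and let $b$ be any set. There is a
$\gamma$-hull $X$ of $\seq{b,z}$ with $x\in X$ and $\pi_X(x)\in K$. Then $z\in X$ and
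$\pi_X(z)\in\pi_X(x)$, so $\pi_X(z)\in K$ because $K$ is transitive. Thus $z\in U_r$.

Finally, suppose $U_r\not\subseteq W$, and take $x\in U_r\setminus W$ of least rank.
By transitivity, $x\subseteq W$. Since $x\in U_r$, some $\gamma$-hull $X$ of $b_x$ satisfies
$\pi_X(x)\in K\subseteq W$. Lemma \ref{collapse} gives $x\in W$, a contradiction.
\end{proof}

It remains to discard the parameters which do not define grounds.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi(r)$ be the conjunction of the following first-order statements:
\begin{enumerate}
\item $U_r$ is transitive and contains $r$ and all ordinals.
\item $U_r$ is closed under the G\"odel operations, and each set $A\subseteq U_r$ is included
in an element of $U_r$.
\item There are a poset $\mathbb Q\in U_r$ and a filter $H$ on $\mathbb Q$, meeting all dense
subsets of $\mathbb Q$ in $U_r$, such that every set has the form $\sigma_H$ for a
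$\mathbb Q$-name $\sigma\in U_r$.
\end{enumerate}
By Theorem \ref{inner}, $\chi(r)$ holds exactly when $U_r$ is a ground containing $r$.
Let $\varphi(x,r)$ be the formula
\[
\chi(r)\rightarrow x\in U_r.
\]
Then $W_r=U_r$ if $\chi(r)$ holds, and $W_r=V$ otherwise. In both cases $W_r$ is a ground
containing $r$. Conversely, for any ground $W$, Proposition \ref{explicit} gives $r\in W$
with $W=U_r$. For this $r$ the statement $\chi(r)$ holds, so $W=W_r$.
\end{proof}

\begin{note}
The formula $\varphi$ is fixed, so it enumerates the grounds in every model of $\ZF$ with a
proper class of LS cardinals. Under $\AC$, every fixed point of the beth function is LS
(see \cite{U}). Hence the argument also proves the theorem of Laver and Woodin, although
with a larger parameter than theirs.
\end{note}

The closure of hulls under functions was used only once, to obtain $f\in X$ in
Lemma \ref{trace}. Dropping the closure requirement leads to the \emph{weakly LS} cardinals
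of \cite{U}. We do not know the answer to the following.

\begin{question}
Does Theorem \ref{main} remain true if we assume only a proper class of weakly LS cardinals?
\end{question}

\end{document}
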